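\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\T}{\mathrm{T}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\adj}{adj}
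\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Unif}{Unif}
\DeclareMathOperator{\Orb}{Orb}
\newcommand{\Avg}{\overline{\operatorname{Avg}}}

\title[Multigraphs determined by their spectrum]{A nonvanishing fraction of multigraphs\\ is determined by the spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05C50, 15B36, 11E12, 11R29}

\begin{document}

\begin{abstract}
Fix $n\geq 5$ and consider a random multigraph on $n$ vertices whose edge and loop multiplicities are uniform in $\{0,\ldots,H\}$.
We prove that the probability that it is determined up to isomorphism by its adjacency spectrum stays bounded away from zero as $H\to\infty$.
Only the ordinary spectrum is used, and the orthogonal matrix leading to a potential cospectral mate is not restricted in any way.

The proof combines first moment bounds for $2$-Selmer groups with a spectral gap for neighbors of the lattice $\bbZ^n$.
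The corresponding question for simple graphs with a growing number of vertices remains open.
\end{abstract}

\maketitle

\section{Introduction}
How often can a graph be recovered from its eigenvalues?
Van Dam and Haemers \cite{vDH} expect that this is almost always possible.
It is however not even known to be possible for a nonvanishing fraction of all graphs: Koval and Kwan \cite{KK} found $e^{cn}$ such graphs on $n$ vertices, out of a total of $2^{(1/2-o(1))n^2}$.

Much more is known when the spectrum of the complement is also given.
Wang and Xu \cite{WX} and Wang \cite{Wang} found arithmetic conditions on the walk matrix which ensure that a graph is determined by this \emph{generalized spectrum}.
Van Werde \cite{VW25} proposed to study the frequency of such conditions through cokernel statistics and began with weighted directed graphs.
Lvov and Van Werde \cite{LVW} carried the approach over to symmetric matrices, and Xiang \cite{Xiang} has recently proved that almost all graphs are determined by their generalized spectrum.

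These works exploit that the extra spectrum forces the orthogonal matrix relating two cospectral graphs to be rational, so that the problem can be studied one prime at a time.
Results on the ordinary spectrum impose a similar restriction by hand.
Wang and Zhao \cite{WZ} and Zhao \cite{Zhao} rule out rational matrices with small denominators for almost all graphs.
Wang and Yu \cite{WY} and Van Werde \cite{VW26} give criteria which rule out matrices over $\bbQ$ and over a prescribed number field, respectively.
Without such a restriction one meets a global obstruction.
Cospectral mates can then arise from the units and the class group of the field generated by an eigenvalue, and these are not controlled by the behavior at finitely many primes.

The present paper deals with this obstruction for weighted undirected graphs, in the regime where the number of vertices is fixed and the weights grow.

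\subsection{Results}
A \emph{multigraph} may have loops and multiple edges, and a loop contributes two to the diagonal of the adjacency matrix.
Adjacency matrices of multigraphs are thus the symmetric matrices with nonnegative integer entries and even diagonal.
A multigraph is \emph{determined by its spectrum} if it is isomorphic to every multigraph with the same adjacency spectrum.

\begin{theorem}\label{thm:main}
Fix $n\geq 5$.
For $H\geq 1$, let $\Gamma_H$ be the random multigraph on $n$ vertices in which the numbers of edges between pairs of vertices and the numbers of loops at the vertices are independent and $\Unif\{0,1,\ldots,H\}$-distributed.
Then,
\[
\liminf_{H\to\infty}\ \bbP\bigl(\Gamma_H\text{ is determined by its spectrum}\bigr)>0 .
\]
\end{theorem}

To our knowledge, this is the first result which gives determination by the ordinary adjacency spectrum with nonvanishing probability for a dense random graph with independent edges.
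No bound is imposed on the multiplicities of the potential mate.

\begin{remark}\label{rem:upper}
The probability does not tend to one; compare \cite[Example 1.3]{VW26}.
Let $J$ denote the all-ones matrix and let $Q=(\frac12J_4-I_4)\oplus I_{n-4}$ be the matrix of Godsil--McKay switching \cite{GM}.
With nonvanishing probability, the adjacency matrix $A$ is divisible by $8$ and $A/H$ is close to $\frac12J$.
Then $QAQ$ is the adjacency matrix of a cospectral multigraph, which is not isomorphic to $\Gamma_H$ unless $A$ lies in one of $n!$ proper subspaces.
\end{remark}

\begin{remark}
Theorem \ref{thm:main} does not settle the conjecture of van Dam and Haemers.
Our lower bound depends on $n$, and we expect that it is far below the truth.
The proof also uses that loops are allowed and that they are counted twice.
We return to this in Section \ref{sec:future}.
\end{remark}

\subsection{Proof techniques}
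A symmetric integer matrix with irreducible characteristic polynomial $f$ is described by a square class $\delta$ in the field $\bbQ[x]/(f)$ together with a lattice.
Matrices with the same class are related by a rational orthogonal matrix, and those with different classes are not.
This description is classical; see \cite{Bender,BG}.
The \emph{average} number of classes with given local behavior can be bounded by the method of Bhargava and Gross \cite{BG}, which was extended by Shankar and Wang \cite{SW} and Siad \cite{Siad}.
Cospectrality however concerns \emph{pairs} of classes, and no second moment is available.
A priori, every class which yields a multigraph could have a partner which also does.

We avoid second moments by making the classes unequal.
We let two roots of $f$ be extremely close at each of several auxiliary primes.
At such a prime a class is either \emph{heavy}, with many lattices, or it has only one lattice.
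Two classes which are heavy at the same primes differ by an element of a single Selmer group, and the even diagonal makes this group trivial for at least half of the polynomials.
If the distances between the roots are on separated scales, then one class has far more lattices than any other.
The auxiliary primes also ensure that some class exists.
Their use is in the spirit of the modification of Selmer groups by Mazur and Rubin \cite{MR}.

It remains to single out one lattice.
Among the matrices with characteristic polynomial $f$ and nonnegative off-diagonal entries, consider the one whose smallest diagonal entry is largest.
Bounds of Oh \cite{Oh} on matrix coefficients, applied to Hecke operators as in \cite{COU}, show that this matrix typically lies in the dominant class and leads by a margin of order $H$.
Subtracting a multiple of the identity then gives every competitor a negative entry.

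\subsection{Structure of this paper}
Section \ref{sec:main} deduces Theorem \ref{thm:main} from two counting estimates, Propositions \ref{prop:moment} and \ref{prop:exceptional}.
These are proved in Section \ref{sec:count}.
Section \ref{sec:future} lists open problems.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}
Fix $n\geq5$ and write $N:=n(n+1)/2$.
Constants denoted $C_n$ depend only on $n$.
We use standard facts about quadratic forms over $\bbQ$ and $\bbZ_p$ from \cite{OMeara}.
In particular, a self-dual $\bbZ_p$-lattice with $p$ odd is determined up to isometry by its rank and determinant.

\subsection{Matrices and square classes}\label{sec:classes}
Let $f$ be a monic separable polynomial of degree $n$ over a field $F$ of characteristic zero.
Write $K:=F[x]/(f)$, let $\theta\in K$ be the image of $x$, and let $m$ be the number of irreducible factors of $f$.
Let $\tau(y)$ be the coefficient of $\theta^{n-1}$ in $y\in K$, so that $\tau(y)=\Tr(y/f'(\theta))$ by Euler's formula.
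For $\delta\in K^\times$, let $U_\delta$ be the space $K$ with the bilinear form $\langle y,z\rangle:=\tau(\delta yz)$.
Multiplication by $\theta$ is self-adjoint and, modulo squares,
\begin{equation}\label{eq:det}
\det U_\delta=(-1)^{n(n-1)/2}\Nm(\delta).
\end{equation}

Conversely, a nondegenerate quadratic space with a self-adjoint operator of characteristic polynomial $f$ is a free $K$-module of rank one.
Once a generator is chosen, its form is a linear function of $yz$ and hence equals $\tau(\delta yz)$ for some $\delta$.
A change of generator multiplies $\delta$ by a square.
Such pairs are therefore classified by $K^\times/K^{\times2}$, whose elements we call \emph{classes}.
The automorphism group of a pair is $\{y\in K:y^2=1\}$, of order $2^m$.

Now let $F=\bbQ_p$ and $f\in\bbZ_p[x]$.
A \emph{unit class} is a class with even valuation in every factor of $K$, and a lattice is \emph{stable} if $\theta$ maps it into itself.
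If $\cO:=\bbZ_p[\theta]$ is the maximal order, then the stable lattices are the $y\cO$ with $y\in K^\times$, and the dual of $y\cO$ is $(\delta y)^{-1}\cO$.
This proves the following.

\begin{lemma}\label{lem:maximal}
Assume that $\bbZ_p[\theta]$ is maximal.
Then, $U_\delta$ has a stable self-dual lattice if and only if $\delta$ is a unit class, and this lattice is unique.
\end{lemma}

By Krasner's lemma, the algebras $K$ associated with nearby polynomials can be identified in a continuous fashion.
We use this to identify their classes.
The isometry type of $U_\delta$ is then locally constant in $f$.
The same holds over $\bbR$.

\subsection{Local conditions}
The first lemma shows that an even diagonal strongly restricts the class at the prime two.

\begin{lemma}\label{lem:two}
There is a nonempty compact open set $\cN_2$ of monic separable polynomials of degree $n$ over $\bbZ_2$, all with the same algebra $K$, and a subgroup $\Omega_2\subseteq K^\times/K^{\times2}$ such that the following hold for every $f\in\cN_2$:
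\begin{enumerate}[label=(\roman*),leftmargin=2.5em]
\item The ring $\bbZ_2[\theta]$ is maximal, and $f$ is the characteristic polynomial of a symmetric matrix over $\bbZ_2$ with even diagonal.
\item If $\delta$ and $\delta'$ are the classes of two such matrices, then $\delta\delta'\in\Omega_2$.
\item It holds that $2\notin\Omega_2$ and $2^{1-m}\#\Omega_2\leq2^{\lfloor n/2\rfloor}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $d:=\lfloor n/2\rfloor\geq2$ and pick a monic $h\in\bbZ[x]$ of degree $d$ which is irreducible modulo $2$.
Consider the ring $E:=\bbF_2[x]/(h^2)$ and let $\tau_0$ be the coefficient of $\theta^{2d-1}$.
The squares in $E$ form the subfield $E_0$ with basis $1,\theta^2,\ldots,\theta^{2d-2}$.
This subfield is its own orthogonal complement for the perfect pairing $\tau_0(yz)$.

The form $\tau_0(\theta yz)$ on $E$ is nondegenerate, and it is not alternating since it equals one at $y=z=\theta^{d-1}$.
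It therefore has an orthonormal basis.
The matrix of $\theta$ in this basis is symmetric, and its diagonal vanishes because $\tau_0(\theta^2y^2)=0$.
Lift it to a symmetric integer matrix $A_0$.
Its characteristic polynomial has the form
\[
f_0=h^2+2r,\qquad r\equiv s_0^2+xs_1^2\bmod2,\qquad \deg s_0,\deg s_1<d .
\]
Let $y=s(\theta)\in E$ with $\deg s<d$, and add $2$ to the diagonal entries of $A_0$ in the support of the coordinate vector of $y$.
Modulo $2$, this changes $r$ by
\[
y^{\T}\adj(xI-A_0)\,y=\tau_0\Bigl(\theta s(\theta)^2\,\frac{f_0(x)-f_0(\theta)}{x-\theta}\Bigr)=xs(x)^2 .
\]
We can hence prescribe $s_1$ while keeping $s_0$ fixed.
Exactly one choice of $s_1$ makes $r$ divisible by $h$ modulo $2$.
Since $2^d\geq4$, we can avoid this choice as well as $s_1=0$.

Let $A:=A_0$ if $n$ is even and $A:=A_0\oplus(0)$ if $n$ is odd.
Take for $\cN_2$ a small compact open neighborhood of the characteristic polynomial of $A$.
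Every $f\in\cN_2$ has a factor congruent to $f_0$ modulo $4$, for which we keep the notation $f_0=h^2+2r$.
As $r(\theta)$ is a unit, $\cO_0:=\bbZ_2[x]/(f_0)$ is a discrete valuation ring with uniformizer $h(\theta)$, and $\cO_0/2\cO_0=E$.
The ring $\bbZ_2[\theta]$ equals $\cO_0$ or $\cO_0\times\bbZ_2$, so it is maximal.
This gives (i), because the characteristic polynomial is a submersion at every symmetric matrix with distinct eigenvalues.

Let $\Omega_2$ consist of the classes of units which have square norm and whose image in $E$ lies in $E_0$.
In (ii), Lemma \ref{lem:maximal} allows us to assume that $\delta$ and $\delta'$ are units and that both lattices are $\bbZ_2[\theta]$.
An even diagonal means that $\tau(\delta\theta y^2)$ is even for all $y$.
The restriction of $\tau$ to $\cO_0$ is $y\mapsto\tau_0(cy)$ for a unit $c$.
So the images of $c\theta\delta$ and $c\theta\delta'$ in $E$ are orthogonal to $E_0$, and hence lie in $E_0$.
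The image of $\delta\delta'$ then also lies in $E_0$, and $\Nm(\delta\delta')$ is a square by \eqref{eq:det}.

In the fraction field of $\cO_0$, the class of $2$ is that of the unit $-r(\theta)$.
Its image is not in $E_0$ since $s_1\neq0$, so $2\notin\Omega_2$.
Further, $\cO_0^\times/\cO_0^{\times2}$ has order $2^{2d+1}$ and $[E^\times:E_0^\times]=2^d$.
Hence $2^{d+1}$ of these classes have their image in $E_0$.
If $n$ is odd, then $m=2$ and the norm condition determines the component in $\bbZ_2$, which gives (iii).

If $n$ is even, then $m=1$ and it suffices to find one of the $2^{d+1}$ classes whose norm is not a square.
Note that $f_0'(\theta)/2$ is a unit since $r'\equiv s_1^2\bmod 2$.
As $\Tr(y)=\tau_0(f_0'(\theta)y)$ and $\tau_0$ does not vanish on a nonzero ideal of $E$, some $y$ in the maximal ideal has $\Tr(y)\equiv2\bmod4$.
The characteristic polynomial of $y$ is $x^{2d}$ modulo $2$, so $\Nm(1+2y)\equiv1+2\Tr(y)\equiv5\bmod8$.
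\end{proof}

Next, consider an odd prime $p$ and an even integer $k\geq2$.
We say that $f\in\bbZ_p[x]$ has \emph{depth $k$} if $f=(x-a_1)(x-a_2)q(x)$, where $a_1-a_2$ has valuation $k$ and $q$ is irreducible modulo $p$.
This is an open condition.
It implies that $K=\bbQ_p\times\bbQ_p\times K_3$ with $K_3$ an unramified field.
We write classes as $\delta=(\delta_1,\delta_2,\delta_3)$ and let $\Pi_\delta\subseteq U_\delta$ be the plane formed by the first two factors.

\begin{lemma}\label{lem:deep}
Assume that $f$ has depth $k$.
If $U_\delta$ has a stable self-dual lattice, then $\delta_3$ and $\det\Pi_\delta$ are unit classes.
Further, if $\delta_3$ is a unit class, then the following hold:
\begin{enumerate}[label=(\roman*),leftmargin=2.5em]
\item If $\Pi_\delta$ is anisotropic, then there is at most one stable self-dual lattice.
\item If $\Pi_\delta$ is hyperbolic, then there are $k$ or $k+1$ such lattices.
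They are consecutive images of one lattice under the isometry which scales the isotropic lines of $\Pi_\delta$ by $p$ and $p^{-1}$ and fixes $K_3$.
\end{enumerate}
\end{lemma}

\begin{proof}
The projection onto $K_3$ lies in $\bbZ_p[\theta]$.
A stable self-dual lattice is hence an orthogonal sum of such lattices in $\Pi_\delta$ and $K_3$.
As in Lemma \ref{lem:maximal}, the second summand exists precisely when $\delta_3$ is a unit class, and it is unique.
A self-dual lattice in an anisotropic plane consists of all vectors of integral norm, which gives (i).

In the hyperbolic case, choose eigenvectors $y_1,y_2$ of $\theta$ with opposite norms, say of valuation $e$.
The vectors $z_\pm:=y_1\pm y_2$ are isotropic, and the self-dual lattices in $\Pi_\delta$ are $p^j\bbZ_pz_++p^{-j-e}\bbZ_pz_-$ with $j\in\bbZ$.
The operator $2\theta-a_1-a_2$ sends $z_\pm$ to $(a_1-a_2)z_\mp$.
So the lattice is stable if and only if $|2j+e|\leq k$.
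\end{proof}

\subsection{A family of polynomials}
The family depends on an integer $t\geq1$, distinct primes $p_1,\ldots,p_t\equiv1\bmod4$, and an even integer $R\geq2$.
These will be chosen in Section \ref{sec:combine}.
Put $S:=\{\infty,2,p_1,\ldots,p_t\}$ and $k_i:=R^{2^{i-1}}$.
For every place $v$ of $\bbQ$ we fix a set $\cN_v$ of monic polynomials of degree $n$:
\begin{itemize}[leftmargin=2em]
\item $\cN_\infty$ is a closed box with nonempty interior, depending only on $n$, which consists of separable characteristic polynomials of real symmetric matrices with positive entries.
\item $\cN_2$ is the set from Lemma \ref{lem:two}.
\item $\cN_{p_i}$ is a nonempty compact open set of polynomials of depth $k_i$ over $\bbZ_{p_i}$.
\item For $p\notin S$, the set $\cN_p$ consists of the polynomials over $\bbZ_p$ whose discriminant is not divisible by $p^2$.
\end{itemize}
For $v\in S$ we take $\cN_v$ so small that the identifications from Section \ref{sec:classes} apply, and we write $m_v$ for the number of irreducible factors.
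Thus, $m_\infty=n$ and $m_{p_i}=3$.

Let $\cF_H$ be the set of irreducible monic $f\in\bbZ[x]$ with $H^{-n}f(Hx)\in\cN_\infty$ and $f\in\cN_p$ for all $p$.
Bhargava, Shankar, and Wang \cite[Section 4]{BSW} proved that, when polynomials $x^n+c_1x^{n-1}+\cdots+c_n$ are ordered by $\max_i|c_i|^{1/i}$, the upper density of those whose discriminant is divisible by the square of a prime $p>P$ tends to zero as $P\to\infty$.
Reducible polynomials have density zero, and $\vol(\cN_p)=1-O(p^{-2})$ for $p\notin S$.
Hence,
\begin{equation}\label{eq:size}
\#\cF_H=(\kappa+o(1))H^N\quad\text{with}\quad\kappa:=\prod_v\vol(\cN_v)>0 .
\end{equation}
We write $\Avg$ for the limit superior, as $H\to\infty$, of the average over $f\in\cF_H$.

From here on, $K=\bbQ[x]/(f)$ is the number field associated with $f\in\cF_H$.
For $p\notin S$, the ring $\bbZ_p[\theta]$ is maximal and $f\bmod p$ has a simple factor.
In particular,
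\begin{equation}\label{eq:unram}
\text{every odd prime has an unramified place of }K\text{ above it.}
\end{equation}
Call a class \emph{rational} if it is represented by an element of $\bbQ^\times$.
Given a set $\Omega_v$ of local classes for each $v\in S$, let $\Sel_\Omega(f)$ be the set of $\delta\in K^\times/K^{\times2}$ which lie in $\Omega_v$ for $v\in S$ and which are unit classes at all $p\notin S$.

\begin{proposition}\label{prop:moment}
For every choice of the sets $\Omega_v$,
\[
\Avg\ \#\{\delta\in\Sel_\Omega(f):\delta\text{ is not rational}\}\leq2\prod_{v\in S}2^{1-m_v}\#\Omega_v .
\]
\end{proposition}

Estimates of this kind are due to \cite{BG,SW,Siad}.
We need one for arbitrary local classes and give the proof in Section \ref{sec:proofmoment}.

\subsection{The dominant class}
\begin{definition}
A class $\delta\in K^\times/K^{\times2}$ is \emph{admissible} if $U_\delta$ is positive definite and if, for every prime $p$, it is the class of a symmetric matrix over $\bbZ_p$ with even diagonal.
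It is \emph{heavy} at $p_i$ if the plane $\Pi_\delta$ over $\bbQ_{p_i}$ is hyperbolic.
We write $T(\delta):=\{i:\delta\text{ is heavy at }p_i\}$.
\end{definition}

If $\delta$ is admissible, then $U_\delta$ is isometric to $\bbQ^n$ by the Hasse--Minkowski theorem.
The \emph{lattices of $\delta$} are the stable self-dual $\bbZ$-lattices in $U_\delta$, and we let $w(\delta)$ denote their number.
By Lemma \ref{lem:maximal} they agree at all primes other than the $p_i$.
Hence they all lie in the genus of $\bbZ^n$, and $\langle y,\theta y\rangle$ is even on each of them.
By Lemma \ref{lem:deep} and the inequality $\prod_i(1+1/k_i)\leq2$,
\begin{equation}\label{eq:weight}
\prod_{i\in T(\delta)}k_i\leq w(\delta)\leq2\prod_{i\in T(\delta)}k_i .
\end{equation}

\begin{lemma}\label{lem:unique}
The upper density in $\cF_H$ of the polynomials which have distinct admissible classes $\delta,\delta'$ with $T(\delta)=T(\delta')$ is at most $2^{2-\lceil n/2\rceil}$.
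\end{lemma}

\begin{proof}
Let $\Omega_\infty:=\{1\}$, let $\Omega_2$ be as in Lemma \ref{lem:two}, and let $\Omega_{p_i}$ consist of the four classes $(b,b,1)$ with $b\in\bbQ_{p_i}^\times$.
We claim that $\beta:=\delta\delta'$ lies in $\Sel_\Omega(f)$.
This is clear at infinity, and it follows from Lemmas \ref{lem:maximal} and \ref{lem:two} at the primes other than the $p_i$.
At $p_i$, the planes $\Pi_\delta$ and $\Pi_{\delta'}$ have unit determinant and are both hyperbolic or both anisotropic.
Their determinants therefore agree, so $\beta_1\beta_2$ is a square.
As $\Nm(\beta)$ is a square, $\beta_3$ is a unit class of square norm in an unramified field, and hence trivial.

Suppose that $\beta$ is represented by a square-free integer $b$.
Then $b\in\{1,2\}$ by \eqref{eq:unram} and the local conditions, and $b\neq2$ by Lemma \ref{lem:two}.
Since $\delta\neq\delta'$, it follows that $\beta$ is not rational.
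Proposition \ref{prop:moment} bounds the average number of such $\beta$ by $2\cdot2^{1-n}\cdot2^{\lfloor n/2\rfloor}$.
\end{proof}

\begin{lemma}\label{lem:exist}
The upper density in $\cF_H$ of the polynomials which have no admissible class with $T(\delta)\neq\emptyset$ is at most $C_nt^{-1/2}$.
\end{lemma}

\begin{proof}
Let $W\subseteq K^\times/K^{\times2}$ be the finite group of classes which are unit classes at all odd primes.
By \eqref{eq:unram}, its subgroup $W_0$ of rational classes is generated by $-1$ and $2$.
For $\sigma\in W$ with components $(\sigma_1,\sigma_2,\sigma_3)$ at $p_i$, define $\chi_i(\sigma):=(p_i,\sigma_1\sigma_2)_{p_i}$ using the Hilbert symbol.
This is a character of $W/W_0$.
We first show that every character typically occurs among the $\chi_i$.

The norm of $\sigma\in W$ is one of $\pm1,\pm2$ modulo squares.
Given this norm and the value of $\chi_i(\sigma)$, there are two possible local classes at $p_i$.
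So, by Proposition \ref{prop:moment}, the average number of $\sigma\in W\setminus W_0$ with a given sign vector $(\chi_i(\sigma))_{i\leq t}$ is at most $C_n2^{-t}$.
Summing over the sign vectors,
\[
\Avg\sum_{\sigma\in W\setminus W_0}\Bigl|\frac1t\sum_{i=1}^t\chi_i(\sigma)\Bigr|\leq C_nt^{-1/2}.
\]
By Markov's inequality, it suffices to consider $f$ for which this sum is less than one.
Then, for every character $\xi$ of $W/W_0$,
\[
\frac{\#W}{t}\,\#\{i:\chi_i=\xi\}=\sum_{\sigma\in W}\xi(\sigma)\,\frac1t\sum_{i=1}^t\chi_i(\sigma)>\#W_0-1\geq0 .
\]

Let $\delta^{(\infty)}$ be the positive definite real class, and let $\delta^{(2)}$ be the class of a matrix from Lemma \ref{lem:two}(i).
Define $\xi(\sigma)$ as the product of the Hilbert symbols of $\sigma$ with these classes over the places of $K$ above $\infty$ and $2$.
By \eqref{eq:det}, both classes have norm $\nu:=(-1)^{n(n-1)/2}$.
For $b\in\{-1,2\}$, Hilbert reciprocity over $\bbQ$ hence gives $\xi(b)=(\nu,b)_\infty(\nu,b)_2=1$.
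Consequently, $\xi=\chi_i$ for some $i$.

Consider an idele of $K$ which represents $\delta^{(\infty)}$ and $\delta^{(2)}$ above $\infty$ and $2$, equals $(p_i,p_i,1)$ above $p_i$, and equals one elsewhere.
Its Hilbert pairing with $\sigma\in W$ is $\xi(\sigma)\chi_i(\sigma)=1$.
By class field theory, this pairing identifies $W$ with the dual of the idele group modulo $K^\times$, squares, and local units at odd places.
There hence exists $\delta\in K^\times$ which has the classes $\delta^{(\infty)}$ and $\delta^{(2)}$ and whose valuation at an odd place is odd precisely at the two places of degree one above $p_i$.

We check that $\delta$ is admissible.
The determinant of $U_\delta$ is positive, has even valuation at odd primes, and is a square in $\bbQ_2$.
It is therefore a square.
At every odd $p\neq p_i$ there is a stable self-dual lattice.
This is Lemma \ref{lem:maximal} if $p\notin S$.
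If $p=p_j$, then $K$ is unramified at $p$ and $\delta/f'(\theta)$ is a unit class since $k_j$ is even, so some fractional ideal of the maximal order is self-dual.
Thus, $U_\delta$ is isometric to $\bbQ^n$ at all places other than $p_i$, and then also at $p_i$ by Hilbert reciprocity.
Over $\bbQ_{p_i}$, the space $U_\delta$ is the sum of a unimodular form and $\Pi_\delta=\langle p_ib_1,p_ib_2\rangle$ with units $b_1,b_2$.
Its Hasse invariant is $(p_i,-b_1b_2)_{p_i}$, so $\Pi_\delta$ must be hyperbolic.
Lemma \ref{lem:deep} now provides a stable self-dual lattice at $p_i$, and $i\in T(\delta)$.
\end{proof}

\subsection{Isolating one lattice}\label{sec:isolate}
Let $\cX$ be the space of lattices in Euclidean $\bbR^n$ which lie in the genus of $\bbZ^n$.
It is a finite union of $O_n(\bbR)$-orbits.
With $\bbA$ the ring of adeles and $g_{\mathrm f}$ the finite part of $g$, the map $g\mapsto g_\infty^{-1}(\bbQ^n\cap g_{\mathrm f}\hat\bbZ^n)$ identifies $O_n(\bbQ)\backslash O_n(\bbA)/O_n(\hat\bbZ)$ with $\cX$.
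We equip $\cX$ with the probability measure induced by Haar measure.

Consider $L\in\cX$ and a real symmetric matrix $Y$ with characteristic polynomial in $\cN_\infty$.
If $L$ has an orthonormal basis in which $Y$ has nonnegative off-diagonal entries, then let $\mu(L,Y)$ be the smallest diagonal entry in that basis.
This is well defined since an orthonormal basis of a lattice is unique up to order and signs.
Otherwise, let $\mu(L,Y):=-\infty$.
For $z\in\bbR$ and random $L\in\cX$, put
\[
M(Y,z):=\bbP\bigl(\mu(L,Y)\geq z\bigr).
\]
This depends on $Y$ only through its characteristic polynomial.
Each entry of $Q^\T YQ$ is a nonconstant analytic function of $Q$ on both components of $O_n(\bbR)$, so its level sets are null.
By dominated convergence, $M$ is therefore continuous in $(Y,z)$.
Our choice of $\cN_\infty$ and compactness then give $u_0:=\min_YM(Y,0)>0$.

Define the \emph{score} of $L$ by $u(L,Y):=M(Y,\mu(L,Y))$, with $u(L,Y):=\infty$ if $\mu(L,Y)=-\infty$.
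Thus, a small score indicates a large diagonal.
By continuity of $M$, for fixed $Y$ and every bounded interval $I$,
\begin{equation}\label{eq:uniform}
\bbP\bigl(u(L,Y)\in I\bigr)\leq|I|,\quad\text{with equality if }I\subseteq[0,u_0].
\end{equation}

Given $f\in\cF_H$ and an admissible class $\delta$, identify $U_\delta$ with $\bbQ^n$ so that $\theta$ becomes a symmetric matrix $B$.
Each lattice $L$ of $\delta$ then has a score $u(L,B/H)$, which does not depend on the identification.
One expects these scores to behave like $w(\delta)$ independent samples.

\begin{definition}\label{def:exceptional}
Let $\gamma\in(0,1)$.
A list of $w$ scores is \emph{$\gamma$-exceptional} if at least one of the following holds:
\begin{enumerate}[label=(E\arabic*),leftmargin=3.2em]
\item Some score is at most $\gamma/w$.
\item It holds that $w>1$ and all scores are at least $1/(\gamma w)$.
\item Two different members $u,u'$ of the list satisfy $u\leq1/(\gamma w)$ and $u\leq u'\leq u+\gamma^3/w$.
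\end{enumerate}
An admissible class is $\gamma$-exceptional if the list of the scores of its lattices is so.
\end{definition}

\begin{proposition}\label{prop:exceptional}
Assume that the primes $p_i$ are sufficiently large in terms of $t$ and $\gamma$, and that $R\geq1/(\gamma u_0)$.
Then,
\[
\Avg\ \#\{\delta:\delta\text{ is admissible and }\gamma\text{-exceptional}\}\leq C_n16^t\gamma .
\]
\end{proposition}

The proof is given in Section \ref{sec:proofexceptional}.
It is essential that the bound does not depend on $R$.

\subsection{Combining the estimates}\label{sec:combine}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $t$ such that the bound in Lemma \ref{lem:exist} is at most $1/8$, and then $\gamma$ such that the bound in Proposition \ref{prop:exceptional} is at most $1/8$.
Next, choose sufficiently large primes $p_i$ and an even $R\geq\max\{1/(\gamma u_0),4/\gamma^2\}$.
The bound in Lemma \ref{lem:unique} is at most $1/2$ since $n\geq5$.
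So, for large $H$, at least a fifth of the $f\in\cF_H$ have the following properties: the sets $T(\delta)$ of the admissible classes are distinct, one of them is nonempty, and no admissible class is $\gamma$-exceptional.
Fix such an $f$.

The products $\prod_{i\in T}k_i$ associated with distinct sets $T$ are distinct powers of $R$.
Let $\delta_*$ be the admissible class with the largest product and put $w_*:=w(\delta_*)>1$.
By \eqref{eq:weight}, every other admissible class has $w(\delta)\leq2w_*/R$.
As (E1) fails, its scores exceed $\gamma R/(2w_*)\geq2/(\gamma w_*)$.
As (E2) and (E3) fail for $\delta_*$, one of its lattices $L_*$ has a score below $1/(\gamma w_*)$, and the scores of its other lattices are larger by more than $\gamma^3/w_*$.
So $L_*$ leads all lattices of all admissible classes by at least $\gamma^3/w_*$.
Since $w_*\leq2\prod_ik_i$ and $M$ is uniformly continuous, there is a constant $c\in(0,1)$, independent of $f$ and $H$, such that the value of $\mu$ at $L_*$ exceeds that at any other lattice by at least $c$.

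Let $A$ be the matrix of $\theta$ in an orthonormal basis of $L_*$ which makes the off-diagonal entries nonnegative.
It is a symmetric integer matrix with even diagonal.
Let $a$ be its smallest diagonal entry and consider an even integer $s$ with $a-cH<s\leq a$.
Then $A-sI$ is the adjacency matrix of a multigraph, and we claim that it is determined by its spectrum.

Let $A'$ be the adjacency matrix of a cospectral multigraph.
Then $A'+sI$ has characteristic polynomial $f$ and even diagonal, so it defines an admissible class and a lattice of that class.
Its off-diagonal entries are nonnegative and its diagonal entries are at least $s>a-cH$.
This lattice must therefore be $L_*$.
Hence, $A'$ is conjugate to $A-sI$ by a signed permutation matrix.
Both matrices are nonnegative, so the signs can be dropped and the multigraphs are isomorphic.

The entries of $A-sI$ and the integer $s$ are bounded in absolute value by $C_nH$.
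By \eqref{eq:size} there are at least $c'H^{N+1}$ pairs $(f,s)$ for some $c'>0$.
A given matrix arises from $O(H)$ pairs, since $f$ is determined by the matrix and $s$.
We have thus found at least $c''H^N$ multigraphs with multiplicities at most $C_nH$ which are determined by their spectrum, with $c''>0$.
Rescale $H$ and divide by $(H+1)^N$ to conclude.
\end{proof}

\section{Proofs of Propositions \ref{prop:moment} and \ref{prop:exceptional}}\label{sec:count}
Both proofs use an adelic form of the averaging method of \cite{BG}.

\subsection{An integral formula}\label{sec:integral}
Let $U$ be a nondegenerate quadratic space of dimension $n$ over $\bbQ$, with a fixed lattice which is self-dual at all $p\notin S$.
Let $G:=O(U)$ and let $V$ be the $N$-dimensional space of self-adjoint operators.
By Section \ref{sec:classes}, over any field containing $\bbQ$ the $G$-orbits with separable characteristic polynomial correspond to the pairs $(f,\delta)$ with $U_\delta\cong U$.

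Fix a rational translation-invariant volume form $dY$ on $V$, and let $df$ be the standard form on monic polynomials.
If $Y\in V$ has distinct eigenvalues $y_1,\ldots,y_n$, then $dY/df$ is a volume form on its orbit.
It pulls back to an invariant form $\omega$ on $SO(U)$.
Up to sign, $\omega$ does not depend on $Y$.
Indeed, diagonalize $Y$ in an orthonormal basis over $\bbC$.
Then, the map $X\mapsto[X,Y]$ from skew-symmetric to off-diagonal symmetric matrices has determinant $\pm\prod_{i<j}(y_i-y_j)$, and this is also the Jacobian of the map from roots to coefficients.
Taking $Y$ rational shows that $\omega$ is defined over $\bbQ$.

Equip $G(\bbQ_v)$ with the Haar measure $dg$ which equals $\frac12|\omega|_v$ on $SO(U)(\bbQ_v)$.
The Tamagawa number of $SO(U)$ is two \cite{Weil}, so $G(\bbQ)\backslash G(\bbA)$ has volume one.
For a function $\Phi_v\geq0$ on $V(\bbQ_v)$, let $\Orb_v(f,\delta):=\int_{G(\bbQ_v)}\Phi_v(g^{-1}Yg)\,dg$ where $Y$ represents $(f,\delta)$.
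The stabilizer of $Y$ has order $2^{m_v(f)}$, with $m_v(f)$ the number of irreducible factors.
Hence,
\begin{equation}\label{eq:weyl}
\int_{V(\bbQ_v)}\Phi_v\,dY=\int2^{1-m_v(f)}\sum_{\delta:\,U_\delta\cong U\otimes\bbQ_v}\Orb_v(f,\delta)\,df .
\end{equation}

For $p\notin S$, we always let $\Phi_p$ be $1/\vol G(\bbZ_p)$ times the indicator of the operators in $V(\bbZ_p)$ with characteristic polynomial in $\cN_p$.
Then, for $f\in\cN_p$, the orbital integral counts stable self-dual lattices.
By Lemma \ref{lem:maximal}, it is one for unit classes and zero otherwise.
Since $f$ has an unramified factor, exactly half of the $2^{m_p(f)}$ unit classes give the determinant of $U$.
Therefore,
\begin{equation}\label{eq:outside}
\int\Phi_p\,dY=\vol(\cN_p)\qquad(p\notin S).
\end{equation}

For $v\in S$ we will choose bounded functions $\Phi_v$ with compact support, Riemann integrable if $v=\infty$ and locally constant otherwise.
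Put $\Phi:=\prod_v\Phi_v$.
For $Y\in V(\bbA)$, let $Y^H$ be obtained by dividing the real component by $H$.
Consider a set $\mathcal C$ of pairs $(f,\delta)$ with $f\in\cF_H$ and $U_\delta\cong U$, and assume that all local orbital integrals of $Y\mapsto\Phi(Y^H)$ equal one on $\mathcal C$.
The rational stabilizers are $\{\pm1\}$ since $f$ is irreducible, so unfolding yields
\begin{equation}\label{eq:unfold}
\#\mathcal C=2\int_{G(\bbQ)\backslash G(\bbA)}\ \sum_B\Phi\bigl((g^{-1}Bg)^H\bigr)\,dg,
\end{equation}
where $B$ runs over the operators in $V(\bbQ)$ which represent a pair in $\mathcal C$.

To bound the right-hand side, let $\Phi^P\geq\Phi$ be found by dropping the condition on the characteristic polynomial at all primes $p>P$, where $P$ exceeds the primes in $S$.
For fixed $g$, counting lattice points in a dilated region gives
\begin{equation}\label{eq:riemann}
\lim_{H\to\infty}H^{-N}\sum_{B\in V(\bbQ)}\Phi^P\bigl((g^{-1}Bg)^H\bigr)=\int_{V(\bbA)}\Phi^P\,dY .
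\end{equation}
The last integral decreases to $\int\Phi\,dY$ as $P\to\infty$.

\subsection{Estimate in the cusp}
Call $B\in V(\bbQ)$ \emph{generic} if its characteristic polynomial is irreducible and its class is not rational.
The next lemma allows us to integrate \eqref{eq:riemann} when the sum is restricted to generic operators.

\begin{lemma}\label{lem:cusp}
It holds that
\[
\limsup_{H\to\infty}H^{-N}\int_{G(\bbQ)\backslash G(\bbA)}\ \sum_{B\text{ generic}}\Phi^P\bigl((g^{-1}Bg)^H\bigr)\,dg\leq\int_{V(\bbA)}\Phi^P\,dY .
\]
\end{lemma}

\begin{proof}
Let $\rho$ be the Witt index of $U$.
Choose a basis $e_1,\ldots,e_n$ such that the $(e_i,e_{n+1-i})$ with $i\leq\rho$ are mutually orthogonal hyperbolic pairs and the other vectors span their orthogonal complement.
Write $U_j$ for the span of $e_1,\ldots,e_j$.
Then, $U_j^\perp=U_{n-j}$ whenever $\min\{j,n-j\}\leq\rho$.

By reduction theory \cite[Chapters 4 and 5]{PR}, there is a fundamental domain for $G(\bbQ)\backslash G(\bbA)$ inside the product of a Siegel set in $G(\bbR)$ and a compact set of finite adeles.
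This means that each $g$ in the domain has parameters
\[
\lambda_1\leq\cdots\leq\lambda_n,\qquad\lambda_i\lambda_{n+1-i}=1,\qquad\lambda_i=1\ \text{ for }\rho<i\leq n-\rho,
\]
with $\|g_\infty^{-1}e_i\|=O(\lambda_i)$, and that the set of $g$ whose parameters are within a factor two of given values has measure $O(\prod_{i<j,\,i+j\leq n}\lambda_i\lambda_j)$.
(If $n=2\rho$, then the reflection exchanging $e_\rho$ and $e_{\rho+1}$ is used to arrange $\lambda_\rho\leq1$.)

There are a fixed integer $D\geq1$ and a constant multiple $X$ of $H$ such that, whenever $B$ contributes to the sum at $g$, the numbers $b_{ij}:=D\langle e_i,Be_j\rangle$ are integers with $|b_{ij}|\leq X\lambda_i\lambda_j$.
Write $\lambda_i=X^{-x_i}$, so that $x_1\geq\cdots\geq x_n$ and $x_{n+1-i}=-x_i$.
Where $x_1\leq1/2$, the sum is $O(H^N)$ uniformly in $g$.
By \eqref{eq:riemann} and Fatou's lemma, this region satisfies the claimed bound.
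It remains to show that the region $x_1>1/2$ contributes $o(H^N)$.

Suppose that a generic $B$ contributes at $g$, and note that $b_{ij}=0$ whenever $x_i+x_j>1$.
With $\Delta_j:=x_j-x_{j+1}$ and $\ell:=\lfloor(n-1)/2\rfloor$, we claim that
\begin{equation}\label{eq:constraints}
\Delta_j\leq1\ \text{ for all }j<n,\qquad x_\ell+x_{n-1-\ell}\leq1 .
\end{equation}
If $\Delta_j=x_j+x_{n-j}>1$, then $\min\{j,n-j\}\leq\rho$ and $BU_j\subseteq U_{n-j}^\perp=U_j$.
This contradicts irreducibility.
Now suppose that the second inequality fails.
Then $x_{n-1-\ell}>0$, by the first inequality if $n$ is even.
So $\rho=\lfloor n/2\rfloor$ and $BU_\ell\subseteq U_{n-1-\ell}^\perp=U_{\ell+1}$.
Imposing $\ell-1$ linear conditions, we find a nonzero $y$ with $y,By,\ldots,B^{\ell-1}y\in U_\ell$ and $B^\ell y\in U_{\ell+1}$.
The space $U_\ell$ is orthogonal to $U_{\ell+1}$, and $U_{\ell+1}$ is totally isotropic if $n$ is even.
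Hence, $\langle y,B^iy\rangle=0$ for all $i\leq n-2$.
In terms of the class of $B$, this says that $\tau(\delta y^2\theta^i)=0$ for $i\leq n-2$, so $\delta y^2\in\bbQ^\times$.
This contradicts genericity and proves \eqref{eq:constraints}.

In particular $x_1\leq n$, so there are $O((\log H)^n)$ dyadic ranges for the parameters.
In one range, the number of operators is $O(\prod_{i\leq j}X^{\max\{0,1-x_i-x_j\}})$.
Multiply this by the measure of the range.
Since $\sum_{i\leq j}(x_i+x_j)=0$ and $x_i+x_j\leq0$ for $i+j>n$, the product is $O(X^{N-\eta})$ with
\[
\eta=\sum_{i\leq n/2}\Bigl(\sum_{j=i}^{n-i}\min\{1,x_i+x_j\}-2x_i\Bigr)=\sum_{i\leq n/2}\ \sum_{j=i}^{n-i}\bigl(\min\{1,x_i+x_j\}-\Delta_j\bigr).
\]
Every term in the last sum is nonnegative, because $\Delta_j\leq1$ and $x_i+x_{j+1}\geq0$.
Consider the terms with $i=1$ and recall that $x_1>1/2$.
If $n$ is odd, then $\Delta_\ell=x_\ell\leq1/2$ and the term with $j=\ell$ is at least $1/2$.
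If $n$ is even, then $x_\ell\leq1$ and $\Delta_{\ell+1}=2x_{\ell+1}\leq1$.
The terms with $j=\ell$ and $j=\ell+1$ are then at least $x_{\ell+1}$ and $1/2-x_{\ell+1}$, respectively.
In both cases $\eta\geq1/2$, so the region contributes $O(H^{N-1/2}(\log H)^n)$.
\end{proof}

\subsection{The first moment}\label{sec:proofmoment}
\begin{proof}[Proof of Proposition \ref{prop:moment}]
By additivity we may assume that each $\Omega_v$ consists of a single class.
The isometry type of $U_\delta$ is then the same for all $f\in\cF_H$ and $\delta\in\Sel_\Omega(f)$.
Indeed, it is prescribed at the places in $S$.
This fixes the determinant, whose valuation is even outside $S$, and the determinant fixes the type at $p\notin S$.
Call this space $U$; there is nothing to prove if no such $\delta$ exists.

For $v\in S$, consider the orbits $(f,\delta)$ in $V(\bbQ_v)$ with $f\in\cN_v$ and $\delta\in\Omega_v$.
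Pick a compactly supported continuous function $\psi_v\geq0$, locally constant if $v$ is finite, which does not vanish identically on any of them.
Let $\Phi_v$ be $\psi_v$ divided by its orbital integral on these orbits, and zero elsewhere.
The orbital integral is continuous, and locally constant if $v$ is finite, because $G$ acts properly on the operators with distinct eigenvalues.
So $\Phi_v$ is as required in Section \ref{sec:integral}.
By \eqref{eq:weyl} and \eqref{eq:outside},
\[
\int_{V(\bbA)}\Phi\,dY=\kappa\prod_{v\in S}2^{1-m_v}.
\]
Apply \eqref{eq:unfold} and Lemma \ref{lem:cusp} to the pairs in which $\delta\in\Sel_\Omega(f)$ is not rational, let $P\to\infty$, and divide by \eqref{eq:size}.
\end{proof}

\subsection{Exceptional classes}\label{sec:proofexceptional}
From here on, $U=\bbQ^n$ and $G=O_n$.
For $p\equiv1\bmod4$, let $a_p\in SO_n(\bbQ_p)$ scale the isotropic lines of a hyperbolic plane in $\bbZ_p^n$ by $p$ and $p^{-1}$ and fix its orthogonal complement.
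Let $\mathcal T_{p,j}$ be the Hecke operator on $L^2(\cX)$ which translates by $a_p^j$ on the right and then averages over $G(\bbZ_p)$.

\begin{lemma}\label{lem:hecke}
For $j\geq0$, the norm of $\mathcal T_{p,j}$ on functions of mean zero is at most $(j+1)p^{-j/2}$.
\end{lemma}

\begin{proof}
Let $G_p^+$ be the image of the spin group in $SO_n(\bbQ_p)$.
By strong approximation \cite[Theorem 7.12]{PR}, a $G_p^+$-invariant function in $L^2(G(\bbQ)\backslash G(\bbA))$ is invariant under the adelic spin group.
If it is also $G(\hat\bbZ)$-invariant, then it is constant, since the genus of $\bbZ^n$ is a single proper spinor genus \cite[\S102]{OMeara}.
The projection onto the $G_p^+$-invariant functions commutes with $G(\hat\bbZ)$, so it annihilates the functions of mean zero in $L^2(\cX)$.

The group $SO_n$ is split over $\bbQ_p$, almost simple, and of rank at least two.
Oh's theorem \cite[Theorem 1.1]{Oh}, applied with a single root taking the value $p^{\pm j}$ at $a_p^j$, hence gives the following.
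In a unitary representation without nonzero $G_p^+$-invariant vectors, the matrix coefficient of two $SO_n(\bbZ_p)$-invariant unit vectors at $a_p^j$ is bounded by the Harish-Chandra function of $PGL_2(\bbQ_p)$ at $\operatorname{diag}(p^j,1)$.
The latter is at most $(j+1)p^{-j/2}$.
\end{proof}

Consider $Y\in V(\bbA)$ whose components at $\infty,p_1,\ldots,p_t$ have characteristic polynomial in the respective $\cN_v$, and assume that each $Y_{p_i}$ is integral.
Let $\Lambda$ run over the tuples which consist of one $Y_{p_i}$-stable self-dual lattice for each $i$.
Choose $a_\Lambda\in\prod_iG(\bbQ_{p_i})$ mapping the standard lattices to those of $\Lambda$.
For $g\in G(\bbA)$, let $\Psi(g,Y)$ be the indicator of the event that the list $(u(ga_\Lambda,Y_\infty))_\Lambda$ is $\gamma$-exceptional, where $ga_\Lambda$ is viewed as a point of $\cX$.

\begin{lemma}\label{lem:random}
Under the assumptions of Proposition \ref{prop:exceptional}, every such $Y$ satisfies
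\[
\int_{G(\bbQ)\backslash G(\bbA)}\Psi(g,Y)\,dg\leq15\gamma .
\]
\end{lemma}

\begin{proof}
Let $g$ be random and let $w$ be the number of tuples.
By Lemma \ref{lem:deep}, the tuples are indexed by a box in $\bbZ^t$.
If the indices of $\Lambda$ and $\Lambda'$ differ by $(j_1,\ldots,j_t)$, then $a_\Lambda^{-1}a_{\Lambda'}$ lies in the double coset of $(a_{p_i}^{|j_i|})_{i\leq t}$.
For measurable $\mathcal E\subseteq\cX$, apply the product of the operators $\mathcal T_{p_i,|j_i|}$ to the centered indicator of $\mathcal E$.
Lemma \ref{lem:hecke} gives
\[
\bbP(ga_\Lambda\in\mathcal E,\ ga_{\Lambda'}\in\mathcal E)\leq\bbP(\mathcal E)^2+\bbP(\mathcal E)\prod_{i=1}^t(|j_i|+1)p_i^{-|j_i|/2}.
\]
If the primes are large in terms of $t$ and $\gamma$, then the sum of these products over all nonzero vectors in $\bbZ^t$ is at most $\gamma^2$.
So the number $Z_I$ of scores in a bounded interval $I$ satisfies
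\begin{equation}\label{eq:pairs}
\bbE[Z_I(Z_I-1)]\leq(\bbE Z_I)^2+\gamma^2\,\bbE Z_I .
\end{equation}

By \eqref{eq:uniform}, the probability of (E1) is at most $\gamma$.
If $w>1$, then $w\geq R$ and $I:=[0,1/(\gamma w))$ is contained in $[0,u_0]$.
Hence $\bbE Z_I=1/\gamma$, and the variance of $Z_I$ is at most $2/\gamma$ by \eqref{eq:pairs}.
Chebyshev's inequality now bounds the probability of (E2) by $2\gamma$.
Finally, (E3) implies that two scores lie in one of the intervals $[j\gamma^3/w,(j+2)\gamma^3/w]$ with $0\leq j\leq\gamma^{-4}$.
By \eqref{eq:uniform} and \eqref{eq:pairs}, this has probability at most $2\gamma^{-4}(4\gamma^6+2\gamma^5)\leq12\gamma$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:exceptional}]
Let $\Phi_\infty$ be $1/\vol G(\bbR)$ times the indicator of the real symmetric matrices with characteristic polynomial in $\cN_\infty$.
For a prime $p\in S$, let $\Phi_p$ be supported on the symmetric matrices $Y$ over $\bbZ_p$ with even diagonal and characteristic polynomial in $\cN_p$.
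There, let it equal $1/(w_p(Y)\vol G(\bbZ_p))$, where $w_p(Y)$ is the number of $Y$-stable self-dual lattices.
Every orbital integral is then zero or one, and it is one at the admissible classes.
There are $64$ classes at each $p_i$ and $m_{p_i}=3$.
So, by \eqref{eq:weyl} and \eqref{eq:outside},
\begin{equation}\label{eq:mass}
\int_{V(\bbA)}\Phi\,dY\leq C_n16^t\kappa .
\end{equation}

Suppose that $B$ represents an admissible pair $(f,\delta)$ and that $Y:=(g^{-1}Bg)^H$ satisfies $\Phi(Y)>0$.
The points $ga_\Lambda\in\cX$ are then the lattices of $\delta$, rotated by $g_\infty^{-1}$.
So $\Psi(g,Y)=1$ precisely when $\delta$ is $\gamma$-exceptional.
By \eqref{eq:unfold}, the number of exceptional pairs is at most
\begin{equation}\label{eq:exccount}
2\int_{G(\bbQ)\backslash G(\bbA)}\ \sum_{B\in V(\bbQ)}\Phi^P\bigl((g^{-1}Bg)^H\bigr)\,\Psi\bigl(g,(g^{-1}Bg)^H\bigr)\,dg .
\end{equation}

Fix $g$.
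The function $\Psi(g,Y)$ is locally constant in the finite components of $Y$.
The scores are continuous in $Y_\infty$ away from finitely many hyperplanes, and the conditions in Definition \ref{def:exceptional} are closed.
Hence, as in \eqref{eq:riemann}, the limit superior of $H^{-N}$ times the sum in \eqref{eq:exccount} is at most $\int\Phi^P(Y)\Psi(g,Y)\,dY$.
The quotient $G(\bbQ)\backslash G(\bbA)$ is compact, so the sum is also $O(H^N)$ uniformly in $g$.
By Fatou's lemma, Fubini's theorem, and Lemma \ref{lem:random}, the expression \eqref{eq:exccount} is at most
\[
\Bigl(30\gamma\int_{V(\bbA)}\Phi^P\,dY+o(1)\Bigr)H^N .
\]
Let $P\to\infty$ and use \eqref{eq:mass} and \eqref{eq:size} to conclude.
\end{proof}

\section{Future work}\label{sec:future}
We expect that the limit inferior in Theorem \ref{thm:main} tends to one as $n\to\infty$.
Our argument cannot show this, since it only treats polynomials with very close roots at the auxiliary primes.
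For a typical polynomial all admissible classes have comparable numbers of lattices.
It then seems necessary to control the joint law of two classes, and hence a second moment of Selmer groups.

It would also be interesting to remove the loops.
Loopless multigraphs form a subspace of codimension $n$, to which Proposition \ref{prop:moment} does not apply.
Their Laplacian spectra may be more accessible, because adding copies of the complete graph shifts all nontrivial Laplacian eigenvalues.
One would then need a substitute for Lemma \ref{lem:two}.

For simple graphs with $n\to\infty$, the characteristic polynomials form a much thinner set still.
Whether a nonvanishing fraction of these graphs is determined by the ordinary spectrum remains open.

\end{document}
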